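\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{ex}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}

\def\Proof{{\sl Proof.}\ }
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}

\title[Universal left-symmetric enveloping algebras]{Automorphisms and isomorphisms of universal left-symmetric enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a left-symmetric algebra of finite dimension $n\geq 2$ over an arbitrary field, let $U(A)$ be its universal multiplicative enveloping algebra, and let $L(A)\subset U(A)$ be the enveloping algebra of the commutator Lie algebra of $A$. We prove that every automorphism of $U(A)$ preserves $L(A)$ and is determined by its restriction to $L(A)$, and we determine which automorphisms of $L(A)$ occur. For zero multiplication all of them occur. This last statement was proved in characteristic $0$ by Zhangazinova, Naurazbekova, and Umirbaev. In characteristic $0$ we also show that no other algebra has this property, and we describe the locally nilpotent derivations of $U(A)$. Over an algebraically closed field of characteristic $0$, the algebra $U(A)$ determines $A$ up to at most $n+1$ explicit twists. This fails in every positive characteristic.
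\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The automorphism group of a noncommutative algebra can sometimes be identified with that of a more familiar algebra. For example, the free associative algebra of rank two \cite{Czer,ML} and, in characteristic $0$, the free Poisson algebra of rank two \cite{MLTU} have the same automorphism group as the polynomial algebra $K[x,y]$. Such groups can be complicated for enveloping algebras: in 1976, A. Joseph \cite{Joseph} found a wild automorphism of the enveloping algebra of $\mathfrak{sl}_2$.

Let $A$ be an algebra over a field $K$, and let $\lambda_x$ denote the operator $y\mapsto xy$ on $A$. One calls $A$ \emph{left-symmetric} if
$$[\lambda_x,\lambda_y]=\lambda_{[x,y]}\quad\text{for all } x,y\in A,$$
where $[x,y]=xy-yx$. The commutator then makes $A$ a Lie algebra $\g$; see the survey \cite{Burde}. Bimodules over $A$ are the same as left modules over its universal multiplicative enveloping algebra $U(A)$, which has generators $l_x,r_x$, $x\in A$. In 2004, D. Kozybaev and U. Umirbaev \cite{KU} found a linear basis of $U(A)$. The elements $l_x$ generate a copy $L(A)$ of the enveloping algebra of $\g$, and the elements $r_x$ generate a free associative algebra.

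In 2025, D. Zhangazinova, A. Naurazbekova, and U. Umirbaev \cite{ZNU} studied $U_n=U(A_n)$, where $A_n$ is the $n$-dimensional algebra with zero multiplication. Using locally nilpotent derivations, they proved that
$$\Aut\,U_n\cong \Aut\,K[l_1,\ldots,l_n]$$
if $n\geq 2$ and $K$ has characteristic $0$. They showed that $n=1$ is an exception, and left open the description of all locally nilpotent derivations of $U_n$.

We remove both the assumption on the multiplication and the assumption on the characteristic. The answer is stated in terms of the differential calculus $d:L(A)\to\Omega(A)$ that S. Majid and W.-Q. Tao \cite{MT} attach to a left-symmetric product. Our main result, Theorem \ref{main}, says that for finite-dimensional $A$ and $B$ over any field, with $\dim A\geq 2$, the isomorphisms $U(A)\to U(B)$ are exactly the maps
$$l_x\mapsto\alpha(l_x),\qquad r_x\mapsto d\alpha(l_x)+\chi(x).$$
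Here $\chi:A\to K$ is an algebra homomorphism, and $\alpha:L(A)\to L(B)$ is an isomorphism that respects the calculi of $B$ and of the algebra $A^\chi$ with product $xy-\chi(x)y-\chi(y)x$. Consequently, $\Aut\,U(A)$ embeds into $\Aut\,L(A)$, and the theorem of \cite{ZNU} holds over every field. In characteristic $0$, the embedding is onto only if the multiplication is zero (Theorem \ref{onto}). Over an algebraically closed field of characteristic $0$, we have $U(A)\cong U(B)$ if and only if $B\cong A^\chi$ for some $\chi$ (Theorem \ref{iso}).

The proof of Theorem \ref{main} starts in positive characteristic. There $U(A)$ has exactly two retracts that contain the center and are finite over it, and $L(A)$ is one of them. Characteristic $0$ follows by reduction modulo $p$. Reduction modulo $p$ and $p^2$ was applied to automorphisms of Weyl algebras by A. Belov-Kanel and M. Kontsevich \cite{BK}, and to automorphisms and isomorphisms of enveloping algebras of Lie algebras by A. Tikaradze \cite{Tik}. The proof of Theorem \ref{iso} adapts their idea, with the kernel of $d$ in place of the center.

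Section 2 collects the facts on $U(A)$ that we need, and Section 3 lifts isomorphisms from $L(A)$ to $U(A)$. The two retracts are characterized in Section 4, and the main theorem is proved in Section 5. Section 6 treats locally nilpotent derivations and the surjectivity of the embedding. Section 7 deals with the isomorphism problem.

\section{Structure of $U(A)$}

All left-symmetric algebras below are finite-dimensional. Fix a basis $x_1,\ldots,x_n$ of $A$ and put $l_i=l_{x_i}$, $r_i=r_{x_i}$. We write $U,L,\ldots$ for $U(A),L(A),\ldots$ when $A$ is understood. The generators $l_x,r_x$ of the unital associative algebra $U$ depend linearly on $x$, and the defining relations are
\begin{equation}\label{rel}
[l_x,l_y]=l_{[x,y]},\qquad [r_x,l_y]=r_xr_y-r_{yx}.
\end{equation}
By \cite{KU} (see also \cite[Theorem 1]{ZNU}), over any field the words
\begin{equation}\label{basis}
l^sw,\quad\text{where } l^s=l_1^{s_1}\cdots l_n^{s_n},\quad w=r_{j_1}\cdots r_{j_k},\quad k\geq 0,
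\end{equation}
form a basis of $U$. Thus $L$ is the enveloping algebra of $\g$. It is a noetherian domain of Gelfand--Kirillov dimension $n$. The subalgebra $R$ generated by the $r_i$ is free. If $I$ is the ideal generated by the $r_i$, then $U=L\oplus I$. Let $\pi:U\to L$ be the homomorphism with kernel $I$ that is identical on $L$.

Give the word \eqref{basis} the bidegree $(|s|+k,|s|)$, where $|s|=s_1+\cdots+s_n$, and order bidegrees lexicographically. In each relation \eqref{rel} the right side has lower bidegree than the two products on the left. Hence the associated graded algebra of $U$ is
$$K[t_1,\ldots,t_n]\otimes R,$$
where $t_i$ is the image of $l_i$. Denote by $\widehat u$ the highest part of $0\neq u\in U$ in this algebra, and by $\deg u$ the first component of its bidegree. Then $\widehat{uv}=\widehat u\,\widehat v$. In particular, $U$ is a domain and $\deg(uv)=\deg u+\deg v$.

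\begin{lemma}\label{integral}
Let $n\geq 2$, and let $0\neq u\in U$ be integral over the center $Z$ of $U$. Then $\pi(u)\neq 0$ and $\deg\pi(u)=\deg u$.
\end{lemma}
\Proof The center of $R$ is $K$, so $\widehat z\in K[t_1,\ldots,t_n]$ for all $0\neq z\in Z$. Collecting the terms of highest bidegree in an integral equation for $u$, we get $\sum_{i\in J}\widehat{z_i}\,\widehat u^{\,i}=0$, where $J\neq\emptyset$ and $0\neq z_i\in Z$. If $\widehat u$ had positive degree in $r_1,\ldots,r_n$, these nonzero summands would have pairwise different degrees in $r_1,\ldots,r_n$. Hence $\widehat u\in K[t_1,\ldots,t_n]$, and $\pi(u)$ has the same highest part as $u$. $\Box$

\medskip
Put $\rho_x=l_x-r_x$. The second relation in \eqref{rel} is equivalent to
\begin{equation}\label{rel2}
l_yr_x-r_x\rho_y=r_{yx}.
\end{equation}
Hence $\rho_x\rho_y=l_xl_y-l_xr_y-l_yr_x+r_{yx}$, and $[\rho_x,\rho_y]=\rho_{[x,y]}$. So $l_x\mapsto\rho_x$ defines a homomorphism $\rho:L\to U$ with $\pi\rho=\mathrm{id}$; for $U_n$ compare \cite[Lemma 1]{ZNU}. Put $P=\rho(L)$. Then $P\cong L$, $U=P\oplus I$, and $L$ and $P$ generate $U$.

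For $f\in L$ and $u\in U$ set
$$T_f(u)=fu-u\rho(f),\qquad T_y=T_{l_y}.$$
Left and right multiplications commute. Therefore $T_{[f,g]}=[T_f,T_g]$, and $T_{f^p}=T_f^p$ in characteristic $p$. By \eqref{rel2},
\begin{equation}\label{T}
T_y(1)=r_y,\qquad T_y(fr_x)=[l_y,f]r_x+fr_{yx}\quad (f\in L).
\end{equation}
In particular, the space $W$ spanned by $1,r_1,\ldots,r_n$ is invariant under all $T_y$.

\begin{lemma}\label{rank}
The space $LP$ equals $LW$, and so is a free left $L$-module of rank $n+1$. If $n\geq2$, then $PL$ contains $n+2$ elements that are left linearly independent over $P$.
\end{lemma}
\Proof We have $W\rho_y\subseteq LW$, so $LP\subseteq LW$. The reverse inclusion holds because $r_x=l_x-\rho_x$. This equality also gives $W\subseteq PL$. Further,
$$l_1l_2=\rho_{x_1}l_2+\rho_{x_2}r_1+r_2r_1+r_1r_2-r_{x_2x_1},$$
whence $r_1r_2+r_2r_1\in PL$. The elements $\rho(l^s)w$ have distinct highest parts $t^s\otimes w$. So the words $w$ are left independent over $P$, and hence so are $1,r_1,\ldots,r_n,r_1r_2+r_2r_1$. $\Box$

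\medskip
A \emph{character} of $A$ is a linear map $\chi:A\to K$, possibly zero, with $\chi(xy)=\chi(x)\chi(y)$. Distinct nonzero characters are common eigenvectors of the transposes of the $\lambda_y$ with distinct weights, so they are linearly independent. Thus $A$ has at most $n+1$ characters. The \emph{twist} $A^\chi$ is the space $A$ with the product
$$x\circ y=xy-\chi(x)y-\chi(y)x.$$
This is the classical formula for a projective change of an affine connection. The commutator is unchanged, so $L(A^\chi)=L(A)$.

\begin{lemma}\label{twist}
The algebra $A^\chi$ is left-symmetric, and $l_x\mapsto l_x$, $r_x\mapsto r_x+\chi(x)$ defines an isomorphism $\iota_\chi:U(A)\to U(A^\chi)$.
\end{lemma}
\Proof Put $r'_x=r_x-\chi(x)$. By \eqref{T}, $(T_y-\chi(y))r'_x=r'_{y\circ x}$. Since $\chi$ vanishes on commutators, $y\mapsto T_y-\chi(y)$ is a representation of $\g$. Hence $A^\chi$ is left-symmetric. The equality $r_xr_y-r_{yx}=r'_xr'_y-r'_{y\circ x}$ shows that the relations \eqref{rel}, written in the generators $l_x,r'_x$, are those of $U(A^\chi)$. $\Box$

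\begin{lemma}\label{retraction}
If a homomorphism $\theta:U\to L$ is identical on $L$, then $x\mapsto\theta(r_x)$ is a character of $A$.
\end{lemma}
\Proof Put $c_x=\theta(r_x)$, and choose $x$ with $m=\deg c_x$ maximal. If $m\geq1$, then $c_x^2=[c_x,l_x]+c_{xx}$ has degree at most $m$, which is impossible. So all $c_x$ lie in $K$, and \eqref{rel} gives $c_{yx}=c_xc_y$. $\Box$

\section{Differentiable isomorphisms}

Put $\Omega=\Omega(A)=Lr_1\oplus\cdots\oplus Lr_n=LP\cap I$. This is an $L$-bimodule, where $f\in L$ acts on the right as multiplication by $\rho(f)$. Define
$$d:L\to\Omega,\qquad df=T_f(1)=f-\rho(f).$$
Then $d(fg)=f\,dg+(df)\rho(g)$ and $dl_x=r_x$. The commutator of $f\in L$ and $\omega\in\Omega$ in this bimodule is $T_f(\omega)$, and $T_y(dl_x)=dl_{yx}$. So $(\Omega,d)$ is the first order calculus of \cite[Section 4]{MT}.

We call a homomorphism $\alpha:L(A)\to L(B)$ \emph{differentiable} if
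\begin{equation}\label{diff}
T_{\alpha(l_y)}\big(d\alpha(l_x)\big)=d\alpha(l_{yx})\quad\text{for all } x,y\in A.
\end{equation}
This condition involves only the bimodule $\Omega(B)$ and the map $d$.

\begin{pr}\label{lift}
A homomorphism $\alpha:L(A)\to L(B)$ is differentiable if and only if
$$\alpha^*(l_x)=\alpha(l_x),\qquad \alpha^*(r_x)=d\alpha(l_x)$$
defines a homomorphism $\alpha^*:U(A)\to U(B)$. In this case $\alpha^*\rho=\rho\alpha$. If $\alpha$ is a differentiable isomorphism, then so is $\alpha^{-1}$, and $\alpha^*$ is an isomorphism.
\end{pr}
\Proof The substitution sends $\rho_x$ to $\rho\alpha(l_x)$, and so turns \eqref{rel2} into \eqref{diff}. This proves the first two claims. It follows that $\alpha^*d=d\alpha$ and $\alpha^*T_f=T_{\alpha(f)}\alpha^*$.

Let $\alpha$ be bijective. Then $\dim A=\dim B$ by comparison of Gelfand--Kirillov dimensions. Since $\Omega=L\,dL$, the map $\alpha^*:\Omega(A)\to\Omega(B)$ is surjective. It is a semilinear map of free modules of equal finite rank over noetherian rings, so it is injective. For $x,y\in B$ it sends
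$$T_{\alpha^{-1}(l_y)}\big(d\alpha^{-1}(l_x)\big)-d\alpha^{-1}(l_{yx})$$
to $T_y(r_x)-r_{yx}=0$. Thus $\alpha^{-1}$ is differentiable, and $(\alpha^{-1})^*$ is inverse to $\alpha^*$. $\Box$

\medskip
Denote by $\mathrm{Diff}(A)$ the group of differentiable automorphisms of $L(A)$.

\begin{ex}\label{zero}\rm
Let $A=A_n$. By \eqref{T}, the bimodule $\Omega$ is symmetric, that is, all $T_f$ vanish on $\Omega$. Hence $df=\sum_i\frac{\partial f}{\partial l_i}r_i$, and both sides of \eqref{diff} are zero for every endomorphism $\alpha$ of $L$. So $\mathrm{Diff}(A_n)=\Aut\,K[l_1,\ldots,l_n]$, and $\alpha^*$ is the lift constructed in \cite[Proposition 1]{ZNU}.
\end{ex}

\section{Finite retracts of $U(A)$ in positive characteristic}

In this section $K$ has characteristic $p>0$, $n\geq2$, and $Z$ is the center of $U$.

We first construct central elements by Jacobson's method \cite[Chapter VI]{Jac}. The powers $X,X^p,X^{p^2},\ldots$ of an operator $X$ on a finite-dimensional space are linearly dependent. So there is a monic polynomial $g_i$, of some degree $q_i$, which is a linear combination of the monomials $X^{p^k}$ and annihilates both $\ad\,x_i$ on $\g$ and $T_{x_i}$ on $W$. Put $z_i=g_i(l_i)$.

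Since $\ad\,z_i=g_i(\ad\,l_i)$, the element $z_i$ commutes with $L$. Since $T_{z_i}=g_i(T_{x_i})$, we have $z_iw=w\rho(z_i)$ for all $w\in W$. The case $w=1$ gives $z_i=\rho(z_i)$, and then $z_i$ commutes with $W$. Therefore
$$z_1,\ldots,z_n\in Z\cap L\cap P.$$
The elements
\begin{equation}\label{zbasis}
z_1^{b_1}\cdots z_n^{b_n}\,l^s,\qquad b_i\geq0,\quad 0\leq s_i<q_i,
\end{equation}
have as highest parts all the monomials in $t_1,\ldots,t_n$, each exactly once. So they form a basis of $L$, and the degree of a linear combination of them is the largest degree of its terms. In particular, $L$ and $P$ are finitely generated $K[z_1,\ldots,z_n]$-modules.

Call a subalgebra $C$ of $U$ a \emph{finite retract} if $Z\subseteq C$, $C$ is a finitely generated $Z$-module, and $U=C\oplus J$ for some ideal $J$ of $U$.

\begin{pr}\label{two}
The finite retracts of $U$ are $L$ and $P$.
\end{pr}
\Proof The subalgebra $ZL$ is a finitely generated $Z$-module, so its elements are integral over $Z$. By Lemma \ref{integral}, $ZL\cap I=0$. Since $L\subseteq ZL$ and $U=L\oplus I$, we get $ZL=L$. In the same way $ZP=P$. Thus $L$ and $P$ are finite retracts.

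Let $C$ be any finite retract, and let $\pi':U\to C$ be the projection along $J$. By Lemma \ref{integral}, the restriction $\pi|_C$ is injective and preserves degrees. We show that it maps $C$ onto $L$.

Suppose that $0\neq f\in L\cap J$, and take an integral equation of least degree for $f$ over $Z$. Its constant term is nonzero because $U$ is a domain, and it lies in $Z\cap J\subseteq C\cap J=0$. This contradiction shows that $\pi'|_L$ is injective. Hence $\sigma=\pi\pi'|_L$ is an injective endomorphism of the algebra $L$. It fixes $Z$ pointwise, since $Z\subseteq L\cap C$.

Let $m$ be the largest degree of the finitely many elements $\sigma(l^s)$, $0\leq s_i<q_i$. The basis \eqref{zbasis} shows that $\deg\sigma(f)\leq\deg f+m$ for all $f\in L$. Applying this to $f^k$ and letting $k$ grow, we obtain $\deg\sigma(f)\leq\deg f$. So $\sigma$ is an injective operator on each finite-dimensional space $\{f\in L:\deg f\leq k\}$, and is therefore surjective.

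Thus $\pi:C\to L$ is a degree preserving isomorphism. The preimage of $l_x$ has degree $1$, so it equals $c_x=l_x+r_{a(x)}$ for a linear operator $a$ on $A$. The elements $c_x$ generate $C$, and $[c_x,c_y]=c_{[x,y]}$. Put $b=\mathrm{id}+a$. By \eqref{rel}, the part of degree $2$ of $[c_x,c_y]$ is $r_{a(x)}r_{b(y)}-r_{a(y)}r_{b(x)}$. Consequently,
\begin{equation}\label{ab}
a(x)\otimes b(y)=a(y)\otimes b(x)\quad\text{for all } x,y\in A.
\end{equation}

If $a=0$, then $C=L$. Let $a\neq 0$. If $a(x)=0$, then \eqref{ab} gives $a(y)\otimes x=0$ for all $y$, so $x=0$. Hence $a$ is injective. For $x\neq0$ choose $y$ linearly independent of $x$. Then $a(x)$ and $a(y)$ are independent, and \eqref{ab} gives $b(x)=0$. So $a=-\mathrm{id}$ and $C=P$. $\Box$

\section{Automorphisms of $U(A)$, $\dim A\geq2$}

Now $K$ is an arbitrary field.

\begin{pr}\label{char}
Let $\dim A\geq2$. Every isomorphism $\varphi:U(A)\to U(B)$ maps $L(A)$ onto $L(B)$ and $P(A)$ onto $P(B)$.
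\end{pr}
\Proof The algebra $U(A)$ contains a free algebra of rank two, whereas $U(B)$ has polynomial growth if $\dim B\leq1$. Hence $\dim B\geq2$.

Let $K$ have positive characteristic. By Proposition \ref{two}, $\varphi$ maps the pair $\{L(A),P(A)\}$ onto $\{L(B),P(B)\}$. In particular, $\dim B=\dim A=n$. Suppose that $\varphi(L(A))=P(B)$ and $\varphi(P(A))=L(B)$. By the first part of Lemma \ref{rank}, $P(B)L(B)$ is then a free left module of rank $n+1$ over the noetherian domain $P(B)$. This contradicts the second part of that lemma.

Let $K$ have characteristic $0$. Choose a finitely generated subring $\mathcal O\subset K$ containing the structure constants of $A$ and $B$, and the coefficients of the images of all $l_i,r_i$ under $\varphi$ and $\varphi^{-1}$. The $\mathcal O$-spans of the words \eqref{basis} are $\mathcal O$-algebras, and $\varphi$ is an isomorphism between them. For every maximal ideal $\mathfrak m$ of $\mathcal O$, reduction modulo $\mathfrak m$ gives an isomorphism of the enveloping algebras of two left-symmetric algebras over the finite field $\mathcal O/\mathfrak m$. By the case already proved, all coefficients of
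$$\varphi(l_i)-\pi\varphi(l_i)\quad\text{and}\quad\varphi(\rho_{x_i})-\rho\pi\varphi(\rho_{x_i})$$
lie in $\mathfrak m$. The maximal ideals of a finitely generated domain have zero intersection, so these elements vanish. Thus $\varphi(L(A))\subseteq L(B)$ and $\varphi(P(A))\subseteq P(B)$. The same argument applies to $\varphi^{-1}$. $\Box$

\begin{theorem}\label{main}
Let $A$ and $B$ be finite-dimensional left-symmetric algebras over any field, with $\dim A\geq2$. The isomorphisms $U(A)\to U(B)$ are exactly the maps $\varphi=\alpha^*\iota_\chi$, that is,
$$\varphi(l_x)=\alpha(l_x),\qquad\varphi(r_x)=d\alpha(l_x)+\chi(x),$$
where $\chi$ is a character of $A$ and $\alpha:L(A^\chi)\to L(B)$ is a differentiable isomorphism. Moreover, $\varphi$ is determined by $\alpha$.
\end{theorem}
\Proof These maps are isomorphisms by Lemma \ref{twist} and Proposition \ref{lift}.

Let $\varphi$ be any isomorphism. By Proposition \ref{char}, there are isomorphisms $\alpha,\beta:L(A)\to L(B)$ with $\varphi|_{L(A)}=\alpha$ and $\varphi\rho=\rho\beta$. Hence
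$$\varphi(r_x)=\alpha(l_x)-\rho\beta(l_x).$$
Lemma \ref{retraction}, applied to $\alpha^{-1}\pi\varphi$, gives a character $\chi$ with $\alpha(l_x)-\beta(l_x)=\chi(x)$. Therefore $\varphi(r_x)=d\alpha(l_x)+\chi(x)$. The homomorphism $\varphi\iota_\chi^{-1}$ sends $l_x$ to $\alpha(l_x)$ and $r_x$ to $d\alpha(l_x)$. So $\alpha$ is differentiable with respect to $A^\chi$ and $B$, by Proposition \ref{lift}.

For the last claim it suffices to consider an automorphism of $U(A)$ that is identical on $L(A)$. It sends $r_x$ to $r_x+\chi(x)$ for some character $\chi$. Applying it to \eqref{rel}, we get $\chi(x)r_y+\chi(y)r_x=0$ for all $x,y$. Choosing $y$ independent of $x\neq0$, we obtain $\chi(x)=0$. $\Box$

\begin{corol}\label{embed}
If $\dim A=n\geq2$, then restriction is an embedding
$$\Aut\,U(A)\hookrightarrow\Aut\,L(A).$$
Its image contains $\mathrm{Diff}(A)$ as a subgroup of index at most $n+1$. The index equals $1$ if $A$ has no nonzero characters.
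\end{corol}
\Proof If $\varphi=\alpha^*\iota_\chi$, then $\varphi^{-1}(I)$ is the ideal generated by all $r_x-\chi(x)$. So the stabilizer of $I$ is $\{\alpha^*:\alpha\in\mathrm{Diff}(A)\}$, and the orbit of $I$ has at most as many elements as $A$ has characters. $\Box$

\medskip
The only character of $A_n$ is zero. Hence Example \ref{zero} gives the following.

\begin{corol}\label{Un}
$\Aut\,U_n\cong\Aut\,K[l_1,\ldots,l_n]$ for every field $K$ and every $n\geq2$.
\end{corol}

The condition $\dim A\geq2$ cannot be dropped. For every one-dimensional $A$, the automorphism $l_1\mapsto l_1+r_1^2$, $r_1\mapsto r_1$ does not preserve $L$; compare \cite[Section 7]{ZNU}. The bound on the index is also sharp.

\begin{ex}\rm
Let $K$ have characteristic $0$, and let $A=K^n$, $n\geq2$, with a basis of orthogonal idempotents $x_i$. Then $L=K[l_1,\ldots,l_n]$ and $r_i\rho(f)=s_i(f)r_i$, where $s_i$ is the shift $l_j\mapsto l_j-\delta_{ij}$.

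Let $\alpha\in\mathrm{Diff}(A)$. If $r_j$ occurs in $\alpha^*(r_i)$, then $s_j\alpha=\alpha s_i$. So, after a permutation of the variables, $\alpha$ commutes with all the shifts and is therefore a translation. Hence $\mathrm{Diff}(A)=K^n\rtimes S_n$.

The twist by the $i$th coordinate character has the basis of orthogonal idempotents $x_j$ $(j\neq i)$ and $-(x_1+\cdots+x_n)$. Thus all $n+1$ twists are isomorphic to $A$, and $K^n\rtimes S_n$ has index $n+1$ in $\Aut\,U(A)$.
\end{ex}

\section{Locally nilpotent derivations}

In this section $K$ has characteristic $0$ and $n=\dim A\geq2$. We call a derivation $D$ of $L$ \emph{differentiable} if it satisfies the linearization of \eqref{diff}:
\begin{equation}\label{diffD}
T_{D(l_y)}(r_x)+T_y\big(dD(l_x)\big)=dD(l_{yx})\quad\text{for all } x,y\in A.
\end{equation}
By \eqref{rel2}, this holds if and only if $D^*(l_x)=D(l_x)$, $D^*(r_x)=dD(l_x)$ defines a derivation $D^*$ of $U$. In this case $D^*\rho=\rho D$.

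\begin{theorem}\label{lnd}
The locally nilpotent derivations of $U(A)$ are exactly the derivations $D^*$, where $D$ is a differentiable locally nilpotent derivation of $L(A)$. In particular, those of $U_n$ are given by
$$l_i\mapsto f_i,\qquad r_i\mapsto\sum_j\frac{\partial f_i}{\partial l_j}r_j,$$
where $\sum_if_i\frac{\partial}{\partial l_i}$ is any locally nilpotent derivation of $K[l_1,\ldots,l_n]$.
\end{theorem}
\Proof If $D$ is locally nilpotent, then $D^*$ is locally nilpotent on $L$ and on $P$, and hence on $U$.

Conversely, let $E$ be a locally nilpotent derivation of $U$. A divisible group has no proper subgroups of finite index. So, by Corollary \ref{embed}, each $\exp(cE)$, $c\in K$, has the form $\alpha^*$. It therefore preserves $L$ and commutes with $\rho$ on $L$. Taking the coefficient of $c$, we see that $E(L)\subseteq L$ and $E\rho=\rho E$ on $L$. Hence $E=(E|_L)^*$. For $A_n$ the condition \eqref{diffD} always holds, as in Example \ref{zero}. $\Box$

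\begin{theorem}\label{onto}
In characteristic $0$, the embedding $\Aut\,U(A)\hookrightarrow\Aut\,L(A)$ is surjective if and only if $A$ has zero multiplication.
\end{theorem}
\Proof One direction is Corollary \ref{Un}. Assume that the embedding is surjective. Then $\mathrm{Diff}(A)$ has finite index in $\Aut\,L$. So it contains $\exp(cD)$ for every locally nilpotent derivation $D$ of $L$ and every $c\in K$. Taking the coefficient of $c$ in \eqref{diff}, we find that every such $D$ is differentiable.

Let $0\neq a\in\g$ be ad-nilpotent, and put $f=l_a^k$, $k\geq1$. The operator $\ad\,f$ on $L$ is the product of $\ad\,l_a$ and an operator commuting with it, so it is locally nilpotent. Since $T_{[f,l_x]}=[T_f,T_x]$, the condition \eqref{diffD} for $D=\ad\,f$ simplifies to
\begin{equation}\label{inner}
(T_yT_x-T_{yx})(df)=0.
\end{equation}
Filter $\Omega$ by degree. The associated graded space is $S(\g)\otimes A$, where $S(\g)$ is the symmetric algebra. By \eqref{T}, $T_x$ acts on it as $\ad\,x\otimes1+1\otimes\lambda_x$. The highest part of $df$ is $ka^{k-1}\otimes a$. So \eqref{inner} shows that $Q=T_x^2-T_{xx}$ annihilates $a^j\otimes a$ for all $j\geq0$. The Leibniz rule now gives
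$$0=Q(a^2\otimes a)-2aQ(a\otimes a)+a^2Q(1\otimes a)=2[x,a]^2\otimes a.$$
Thus every ad-nilpotent element of $\g$ is central.

In particular, the nilradical of $\g$ is central. It contains the commutator of $\g$ with the radical. Hence the radical is nilpotent, and so is central too. Therefore $\g=\mathfrak z\oplus\mathfrak s$, where $\mathfrak z$ is the center and $\mathfrak s$ is semisimple.

Consider the automorphism of $\g$ that doubles the elements of $\mathfrak z$ and fixes those of $\mathfrak s$. Some positive power of it induces an element of $\mathrm{Diff}(A)$. By \eqref{diff}, this power is an automorphism of the algebra $A$. Comparing eigenvalues, we get $\mathfrak z\mathfrak z=0$ and $\mathfrak s\mathfrak s\subseteq\mathfrak s$.

It remains to see that $\mathfrak s=0$, for which we recall the standard argument (see \cite{Burde}). The identity map of $\mathfrak s$ is a $1$-cocycle for the action $\lambda$. By Whitehead's lemma there is $e\in\mathfrak s$ with $xe=x$ for all $x\in\mathfrak s$. Then $\lambda_e-\ad\,e=\mathrm{id}$ on $\mathfrak s$. The left side has trace $0$ because $\mathfrak s=[\mathfrak s,\mathfrak s]$. Hence $\mathfrak s=0$, and $A=\mathfrak z$ has zero multiplication. $\Box$

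\section{The isomorphism problem}

A twist of $A$ need not be isomorphic to $A$. For example, let $A$ have a basis $e,v$ with $ee=e$ as the only nonzero product, and let $\chi(e)=1$, $\chi(v)=0$. Then $A^\chi$ has the identity element $-e$, while $A$ has none. We prove that twisting is the only ambiguity over an algebraically closed field of characteristic $0$.

\begin{theorem}\label{iso}
Let $K$ have characteristic $0$, and let $\dim A\geq2$. If $U(A)\cong U(B)$, then there is a character $\chi$ of $A$ such that $A^\chi$ and $B$ become isomorphic over the algebraic closure of $K$. In particular, if $K$ is algebraically closed, then $U(A)\cong U(B)$ if and only if $B\cong A^\chi$ for some character $\chi$.
\end{theorem}

We do not know whether the extension of the field is needed in the first statement.

The proof uses left-symmetric algebras that are free modules over $K$, over $\Fp$, or over the ring $\Zp$ of $p$-adic integers. Over $\Zp$, the objects $U,L,\Omega$ are the $\Zp$-spans of their standard bases. Until the end of the proof we write the product of $A$ as $\lambda_xy$, and reserve juxtaposition for the symmetric algebra $S(A)=\bigoplus_kS^k(A)$.

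For a linear operator $N$ on $A$, let $\delta_N$ be the derivation of $S(A)$ that extends $N$. Left symmetry shows that
$$\delta(l_x)=\delta_{\lambda_x},\qquad\mu(l_x)=x+\delta_{\lambda_x}$$
define two representations of $L$ on $S(A)$. The map
$$\eta:L\to S(A),\qquad\eta(f)=\mu(f)1,$$
is bijective, because $\eta(l^s)$ equals $x_1^{s_1}\cdots x_n^{s_n}$ plus terms of lower degree. This identification is due to J.-M. Oudom and D. Guin \cite{OG}. A derivation $D$ of the algebra $A$ induces a derivation of $L$, again denoted by $D$. We have $[\delta_D,\mu(l_x)]=\mu(l_{Dx})$, and hence $\eta D=\delta_D\eta$.

By \eqref{rel2} and a comparison of highest parts, $r_1,\ldots,r_n$ is also a basis of $\Omega$ as a right $P$-module. In this basis,
\begin{equation}\label{partial}
df=\sum_ir_i\rho(f_i),\quad\text{where}\quad\eta(f_i)=\frac{\partial\eta(f)}{\partial x_i}.
\end{equation}
Indeed, if \eqref{partial} holds for $f$, then
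$$d(l_xf)=r_x\rho(f)+\sum_i\big(r_i\rho(l_xf_i)+r_{\lambda_xx_i}\rho(f_i)\big),$$
and this agrees with the partial derivatives of $(x+\delta_{\lambda_x})\eta(f)$.

Put $F^k=\eta^{-1}\big(\bigoplus_{j\geq k}S^j(A)\big)$. These are left ideals of $L$, and $L$ acts on $F^k/F^{k+1}=S^k(A)$ by $\delta$. The ideal $F^1$ is the kernel of the augmentation $\varepsilon$ of $L$.

\begin{lemma}\label{theta}
Let $\alpha:L(A)\to L(B)$ be a differentiable isomorphism over $K$ or $\Zp$ with $\varepsilon\alpha=\varepsilon$. Then $\alpha$ preserves the filtration $F^k$. The induced graded linear bijection $\Theta:S(A)\to S(B)$ satisfies $\Theta\delta(f)=\delta(\alpha(f))\Theta$. If $D,D'$ are derivations of $A,B$ with $\alpha D=D'\alpha$, then $\Theta\delta_D=\delta_{D'}\Theta$.
\end{lemma}
\Proof The base ring has characteristic $0$, so \eqref{partial} gives
$$F^{k+1}=\{f\in F^1: df\in\Omega\rho(F^k)\}.$$
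By Proposition \ref{lift} and induction, $\alpha$ maps $F^k$ onto $F^k$. The two equalities follow by passing to the quotients $F^k/F^{k+1}$. $\Box$

\medskip
Over $\Zp$ or $\Fp$ put
$$x^{[p]}=\lambda_x^{p-1}x,\qquad\xi_x=l_x^p-l_{x^{[p]}},\qquad\psi_x=\lambda_x^p-\lambda_{x^{[p]}}.$$
Write $\xi_i$ and $\psi_i$ when $x$ is the $i$th basis element.

\begin{lemma}\label{modp}
Over $\Fp$ the following statements hold.

$(a)$ The kernel of $d$ is the polynomial algebra $\Fp[\xi_1,\ldots,\xi_n]$. Moreover, $\eta(\xi_x)=x^p$ and $\eta(c(\xi_1,\ldots,\xi_n))=c(x_1^p,\ldots,x_n^p)$ for every polynomial $c$.

$(b)$ $[\xi_x,l_y]=l_{\psi_xy}$.

$(c)$ If $df=0$ and $[f,l_y]=l_{Dy}$ for all $y$, then $D$ is a derivation of the algebra $A$. In particular, $\psi_x$ is a derivation of $A$.
\end{lemma}
\Proof For an element $x$ and a derivation $\partial$ of a commutative $\Fp$-algebra, Jacobson's formula gives $(x+\partial)^p=x^p+\partial^p+\partial^{p-1}(x)$. Also $\delta_N^p=\delta_{N^p}$. Hence $\mu(\xi_x)=x^p+\delta_{\psi_x}$. Derivations annihilate $p$th powers, so $\eta(\xi_{i_1}\cdots\xi_{i_k})=x_{i_1}^p\cdots x_{i_k}^p$. Together with \eqref{partial} and the injectivity of $\eta$, this proves $(a)$.

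The commutator $[\xi_x,l_y]$ is a linear combination of the $l_i$, since $\ad\,l_x^p=(\ad\,l_x)^p$. Its image under $\eta$ is $[x^p+\delta_{\psi_x},\,y+\delta_{\lambda_y}]1=\psi_xy$. This proves $(b)$.

In $(c)$ we have $[T_f,T_y]=T_{Dy}$ and $T_f(1)=0$, so $T_f(r_y)=r_{Dy}$. Applying $T_f$ to $T_y(r_x)=r_{\lambda_yx}$, we get $D\lambda_yx=\lambda_{Dy}x+\lambda_yDx$. $\Box$

\medskip
The next congruence plays the part that the formula of V. Kac and A. Radul \cite{KR} plays in \cite{Tik}.

\begin{lemma}\label{modp2}
Over $\Zp$ we have $\delta(\xi_x)\equiv\delta_{\psi_x}\pmod p$, and
$$\delta(\xi_x)v^p\equiv\delta_{\psi_x}v^p-p(\lambda_xv)^p\pmod{p^2}\quad\text{for all } v\in A.$$
\end{lemma}
\Proof The first claim follows from $\delta_N^p\equiv\delta_{N^p}\pmod p$. For $N=\lambda_x$ we have
$$\delta_N^p(v^p)=\sum_{k_1+\cdots+k_p=p}\frac{p!}{k_1!\cdots k_p!}(N^{k_1}v)\cdots(N^{k_p}v).$$
The tuples with some $k_i=p$ contribute $\delta_{N^p}(v^p)$. The tuple $(1,\ldots,1)$ contributes $p!\,(Nv)^p$, and $p!\equiv-p\pmod{p^2}$. The other tuples have coefficients divisible by $p$, and split into cyclic orbits consisting of $p$ equal terms. So their sum is divisible by $p^2$. $\Box$

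\medskip
{\sl Proof of Theorem \ref{iso}.} By Theorem \ref{main}, after replacing $A$ by a twist we have a differentiable isomorphism $\alpha:L(A)\to L(B)$. The linear form $\kappa(x)=\varepsilon\alpha(l_x)$ vanishes on commutators. So $l_x\mapsto l_x-\kappa(x)$ is an automorphism of $L(A)$, and it clearly satisfies \eqref{diff}. Composing with it, we may assume that $\varepsilon\alpha=\varepsilon$. Let $y_1,\ldots,y_n$ be a basis of $B$, and let $M\geq 1$ bound the degrees of all $\alpha(l_i)$ and $\alpha^{-1}(l_i)$.

Suppose that $A$ and $B$ are not isomorphic over the algebraic closure of $K$. We obtain a contradiction in four steps.

\smallskip
{\em Step 1. Passing to $\Zp$.} Consider the polynomial equations that define isomorphisms $A\to B$, with one extra variable for the inverse of the determinant. By the Nullstellensatz, $1$ is a combination of these equations with polynomial coefficients over $K$.

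Consider also the following conditions on a pair of matrices $(D,D')$:
\begin{equation}\label{system}
D\in\mathrm{Der}\,A,\qquad D'\in\mathrm{Der}\,B,\qquad\alpha D(l_i)=D'\alpha(l_i)\quad(1\leq i\leq n).
\end{equation}
Expanding by the Leibniz rule, we get a finite homogeneous linear system. Choose a nonzero minor of maximal size of its matrix (take $1$ if the matrix is zero).

Cassels' theorem \cite{Cassels} states that, given a finitely generated field of characteristic $0$ and finitely many nonzero elements of it, there are infinitely many primes $p$ for which the field embeds into $\mathbb Q_p$ with all these elements becoming $p$-adic units. Apply it to the chosen minor and to the nonzero elements among the structure constants, the coefficients of $\alpha^{\pm1}(l_i)$, and the coefficients in the Nullstellensatz identity. Take $p>M^2$.

We may now regard $A$, $B$, $\alpha^{\pm1}$ as defined over $\Zp$. The reductions $\bar A$ and $\bar B$ modulo $p$ are not isomorphic. The system \eqref{system} has the same rank over $\mathbb Q_p$ and over $\Fp$, so each of its solutions over $\Fp$ lifts to $\Zp$.

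\smallskip
{\em Step 2. A linear bijection $\tau:\bar A\to\bar B$.} In this step and the next we work modulo $p$. The map $\alpha$ preserves the kernel of $d$. By Lemma \ref{modp}$(a)$, for $x\in\bar A$ we have
$$\alpha(\xi_x)=c(\xi_1,\ldots,\xi_n)$$
for a polynomial $c$ depending on $x$. It has no constant term, and its degree is at most $M$ because $\deg\alpha(\xi_x)\leq pM$. Let $\sum_jc_j\xi_j$ be the linear part of $c(\xi_1,\ldots,\xi_n)$, and put $\tau x=\sum_jc_jy_j$. Lemma \ref{modp}$(a)$ gives
\begin{equation}\label{tau}
\Theta(x^p)=(\tau x)^p.
\end{equation}
The map $x\mapsto x^p$ is linear and injective over $\Fp$, and $\Theta$ is bijective. Hence $\tau$ is a linear bijection.

\smallskip
{\em Step 3. The derivation $\psi_x$ corresponds to a derivation of $\bar B$.} By Lemma \ref{modp}, $\psi_x$ is a derivation of $\bar A$ and acts on $L(\bar A)$ as $\ad\,\xi_x$. So for $y\in\bar B$,
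$$\alpha\psi_x\alpha^{-1}(l_y)=[c(\xi_1,\ldots,\xi_n),l_y].$$
The left side has degree at most $M^2<p$. By Lemma \ref{modp}$(b)$, the right side is a linear combination of the elements $l_j\xi_1^{s_1}\cdots\xi_n^{s_n}$. These have distinct highest parts, of degree $p|s|+1$. So only $s=0$ occurs. By Lemma \ref{modp}$(c)$, $\alpha\psi_x\alpha^{-1}$ is induced by a derivation of $\bar B$. This derivation and $\psi_x$ form a solution of \eqref{system} over $\Fp$.

\smallskip
{\em Step 4. The map $\tau$ is multiplicative.} Fix $x,v\in A$ over $\Zp$. By Steps 1 and 3, there is a solution $(D,D')$ of \eqref{system} over $\Zp$ with $D\equiv\psi_x\pmod p$. Put
$$X=\delta(\xi_x)-\delta_D,\qquad Y=\delta(\alpha(\xi_x))-\delta_{D'}.$$
Lemma \ref{theta} gives $\Theta X=Y\Theta$. By Lemma \ref{modp2}, $X\equiv0\pmod p$, and hence $Y\equiv0\pmod p$. A derivation divisible by $p$ sends $v^p$ to a multiple of $p^2$. So the same lemma gives
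$$X(v^p)\equiv-p(\lambda_xv)^p\pmod{p^2}.$$
Let $w\in B$ be a lift of $\tau v$. By \eqref{tau}, $\Theta(v^p)\equiv w^p\pmod p$. Therefore
\begin{equation}\label{first}
Y(w^p)\equiv Y\Theta(v^p)=\Theta X(v^p)\equiv-p\,\big(\tau(\lambda_xv)\big)^p\pmod{p^2}.
\end{equation}

We compute $Y(w^p)$ in a second way. Lift $c$ to a $\Zp$-combination of ordered monomials of degrees between $1$ and $M$. Then
$$\alpha(\xi_x)=c(\xi_1,\ldots,\xi_n)+pg,\qquad\varepsilon(g)=0,$$
and $p\,\delta(g)w^p\equiv0\pmod{p^2}$. By Lemma \ref{modp2},
$$\delta(\xi_j)=\delta_{\psi_j}+pQ_j,\qquad Q_j(w^p)\equiv-(\lambda_{y_j}w)^p\pmod p,$$
for some operators $Q_j$ on $S(B)$. Substitute this into $c$ and expand. Modulo $p^2$, only the products with at most one factor $Q_j$ remain.

The products with no factor $Q_j$, together with $-\delta_{D'}$, form the operator
$$Y_0=c(\delta_{\psi_1},\ldots,\delta_{\psi_n})-\delta_{D'}=\sum_{0<|s|\leq M}h_s\,\frac{\partial^{|s|}}{\partial y_1^{s_1}\cdots\partial y_n^{s_n}},\qquad h_s\in S(B).$$
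We have $Y_0\equiv Y\equiv0\pmod p$ and $M<p$. Evaluating on monomials of increasing degree shows that all $h_s$ are divisible by $p$. Hence $Y_0(w^p)\equiv0\pmod{p^2}$.

A product of at least two operators, exactly one of which is a $Q_j$, annihilates $w^p$ modulo $p$. Indeed, one of its two rightmost factors is a derivation applied to a $p$th power modulo $p$. So only the linear part of $c$ contributes, and
\begin{equation}\label{second}
Y(w^p)\equiv-p\sum_jc_j(\lambda_{y_j}w)^p\equiv-p\,\big(\lambda_{\tau x}\tau v\big)^p\pmod{p^2}.
\end{equation}

Comparing \eqref{first} and \eqref{second}, we get $\tau(\lambda_xv)=\lambda_{\tau x}\tau v$. Thus $\tau$ is an isomorphism $\bar A\to\bar B$, contrary to Step 1. This proves the first statement of the theorem. The second follows from it and Lemma \ref{twist}. $\Box$

\medskip
Theorem \ref{iso} fails over every field of positive characteristic. The substitution below is of the kind used to construct nonisomorphic Lie algebras with isomorphic enveloping algebras; see \cite[Example A]{RU}.

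\begin{ex}\rm
Let $K$ have characteristic $p$, and let $N$ be a nilpotent operator with $N^p\neq0$ on a space $V$ of dimension $p+1$. Define two left-symmetric algebras on $Kx\oplus Ky\oplus V$. In $A$ put $xv=Nv$, and in $B$ put $xv=Nv$ and $yv=N^pv$, for $v\in V$. All other products are zero.

The map
$$l_x\mapsto l_x,\qquad l_y\mapsto l_y+l_x^p,\qquad l_v\mapsto l_v$$
defines an isomorphism $L(B)\to L(A)$. In $\Omega(A)$ we have $d(l_x^p)=T_x^p(1)=0$ and $T_{l_x^p}(r_u)=r_{\lambda_x^pu}$ for all $u\in A$. So this isomorphism is differentiable, and $U(A)\cong U(B)$.

Both algebras are spanned by elements of square zero, so they have no nonzero characters. They are not isomorphic over any extension of $K$, since the space $\{u:\lambda_u=0\}$ has dimension $p+2$ in $A$ and $p+1$ in $B$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BK} A. Belov-Kanel, M. Kontsevich, Automorphisms of the Weyl algebra, Lett. Math. Phys. 74 (2005), 181--199.

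\bibitem{Burde} D. Burde, Left-symmetric algebras, or pre-Lie algebras in geometry and physics, Cent. Eur. J. Math. 4 (2006), 323--357.

\bibitem{Cassels} J. W. S. Cassels, An embedding theorem for fields, Bull. Austral. Math. Soc. 14 (1976), 193--198; Addendum, 479--480.

\bibitem{Czer} A. J. Czerniakiewicz, Automorphisms of a free associative algebra of rank 2, I, II, Trans. Amer. Math. Soc. 160 (1971), 393--401; 171 (1972), 309--315.

\bibitem{Jac} N. Jacobson, Lie algebras, Interscience, New York, 1962.

\bibitem{Joseph} A. Joseph, A wild automorphism of $U(sl(2))$, Math. Proc. Cambridge Philos. Soc. 80 (1976), 61--64.

\bibitem{KR} V. Kac, A. Radul, Poisson structures for restricted Lie algebras, The Gelfand Mathematical Seminars 1996--1999, Birkh\"auser, Boston, 2000, 77--84.

\bibitem{KU} D. Kh. Kozybaev, U. U. Umirbaev, The Magnus embedding for right-symmetric algebras, Siberian Math. J. 45 (2004), 488--494.

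\bibitem{MT} S. Majid, W.-Q. Tao, Noncommutative differentials on Poisson--Lie groups and pre-Lie algebras, Pacific J. Math. 284 (2016), 213--256; arXiv:1412.2284.

\bibitem{ML} L. Makar-Limanov, The automorphisms of the free algebra with two generators, Funct. Anal. Appl. 4 (1970), 262--264.

\bibitem{MLTU} L. Makar-Limanov, U. Turusbekova, U. Umirbaev, Automorphisms and derivations of free Poisson algebras in two variables, J. Algebra 322 (2009), 3318--3330.

\bibitem{OG} J.-M. Oudom, D. Guin, On the Lie enveloping algebra of a pre-Lie algebra, J. K-Theory 2 (2008), 147--167.

\bibitem{RU} D. Riley, H. Usefi, The isomorphism problem for universal enveloping algebras of Lie algebras, Algebr. Represent. Theory 10 (2007), 517--532.

\bibitem{Tik} A. Tikaradze, On automorphisms of enveloping algebras, arXiv:1705.08035.

\bibitem{ZNU} D. Zhangazinova, A. Naurazbekova, U. Umirbaev, Automorphisms and derivations of a universal left-symmetric enveloping algebra, arXiv:2506.24051.

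\end{thebibliography}

\end{document}
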